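\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\size}{size}

\begin{document}

\title{Sharp bounds for the shifted bilinear Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bilinear Hilbert transform with shifts of size $2^m$ maps $L^{p_1}\times L^{p_2}$ to $L^p$ with norm $O(m^{\max\{1,1/p\}})$, and that this order is attained. Both statements hold for all H\"older exponents with $1<p_1,p_2\le\infty$ and $1/2<p<\infty$. The previous bound was $O(m^4)$, for $p>2/3$.
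\end{abstract}

\maketitle

\section{Introduction}

We consider variants of the bilinear Hilbert transform
\begin{equation}\label{e:BHT}
\operatorname{p.v.}\int_\R f_1(x-y)f_2(x+y)\,\frac{dy}{y}
\end{equation}
in which each dyadic piece of the kernel is moved by a large multiple of its own width. We find the exact order of growth of the operator norm in the size of this shift, for all exponents
\begin{equation}\label{e:exp}
\frac1p=\frac1{p_1}+\frac1{p_2},\qquad 1<p_1,p_2\le\infty,\qquad \frac12<p<\infty .
\end{equation}

\subsection{The shifted bilinear Hilbert transform}
Following Becker and Durcik \cite{BD}, we write
\[
B_t(\psi,f_1,f_2)(x)=\int_\R f_1(x-y)f_2(x+y)\,t^{-1}\psi(t^{-1}y)\,dy .
\]
The class $\cS_0$ consists of the functions $\psi$ with integral zero and $|x|^a|\psi^{(n)}(x)|\le1$ for $0\le a,n\le100$. We put $T_\tau\psi(x)=\psi(x-\tau)$ and $\cS_0^\tau=T_\tau\cS_0$.

\begin{theorem}\label{t:upper}
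Let $p,p_1,p_2$ satisfy \eqref{e:exp}. There is $C>0$ such that for every integer $m\ge1$, all real numbers $|\tau_s|\le2^m$, all $\psi_s\in\cS_0^{\tau_s}$ and all Schwartz functions $f_1,f_2$,
\[
\Big\|\sum_{s\in\Z}B_{2^s}(\psi_s,f_1,f_2)\Big\|_p\le C\,m^{\max\{1,1/p\}}\|f_1\|_{p_1}\|f_2\|_{p_2}.
\]
\end{theorem}

The main theorem of \cite{BD} is this estimate with $m^4$, for $p>2/3$ and integer shifts with $2^{m-1}\le|\tau_s|\le2^m$. Our exponent cannot be lowered for any triple \eqref{e:exp}, even if the shift and the bump function are the same at all scales.

\begin{theorem}\label{t:lower}
Let $p,p_1,p_2$ satisfy \eqref{e:exp} and let $\psi\in\cS_0$ be nonzero. There is $c>0$ such that for all sufficiently large $|\tau|$ some nonzero $f\in C_c^\infty(\R)$ satisfies
\[
\Big\|\sum_{s\in\Z}B_{2^s}(T_\tau\psi,f,f)\Big\|_p\ge c\,(\log|\tau|)^{\max\{1,1/p\}}\|f\|_{p_1}\|f\|_{p_2}.
\]
\end{theorem}

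\subsection{Earlier work and the method of proof}
Lacey and Thiele \cite{LT1,LT2} proved that \eqref{e:BHT} is bounded for $p>2/3$. Below $2/3$ the estimates fail for general wave packet sums \cite{Lacey} and for general multipliers singular along a line, see Di Plinio \cite{DP}. Very recently Alves and Grafakos \cite{AG} and Cao, Yang, Yuan and Zhao \cite{CYYZ} showed that \eqref{e:BHT} itself is nevertheless bounded for all $p>1/2$. Their main theorems concern the kernel $1/y$, which is covered by the case $m=1$ of Theorem \ref{t:upper}. The shifted operator was introduced in \cite{BD} to prove variation estimates and multiplier theorems; for later variation estimates see \cite{ZF}. For shifted estimates in the Coifman--Meyer setting see \cite{Haar} and the references there.

We split the scales into $m$ residue classes, a familiar device for shifted linear operators \cite{Figiel}, and prove that each class is bounded \emph{uniformly in $m$}. The triangle inequality then gives Theorem \ref{t:upper}. Theorem \ref{t:lower} shows that it loses nothing. The example is a sum of modulated bumps placed on a Cantor set.

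To reach $p\le2/3$ we follow the plan of Alves and Grafakos \cite{AG}. We take from them the repeated removal of sets of large convolution energy with increasing thresholds, the averaging identity \eqref{e:avg}, the use of a Rademacher--Menshov decomposition, and the grouping of wave packets by the modulated averages of the second function. The idea of approximating this function by functions of finitely many characters, so that only finitely many lengths matter, is also theirs. Lemma \ref{l:sift} combines their selection with the sifting argument of Kelley and Meka \cite{KM}. Lemma \ref{l:LT} is the tree argument of Lacey and Thiele, see \cite{Thiele}, and Step 3 of Section \ref{ss:flatproof} uses a variant of the multi-frequency Calder\'on--Zygmund decomposition of \cite{NOT}.

The shift causes two difficulties. Consecutive scales are not comparable, and the Fourier coefficients of the second function have to be tested far from the place where the first function is evaluated. Both are dealt with in Section \ref{ss:spectra}, by a shifted form of the dual Doob inequality and a greedy approximation in the spirit of \cite{Lee}. We use no result of \cite{AG,BD,CYYZ} without proof.

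\subsection{Notation}
Let $e(x)=e^{2\pi ix}$, $e_\eta(x)=e(\eta x)$, $D_t\psi=t^{-1}\psi(t^{-1}\cdot)$ and $u\star u(t)=\int u(y+t)\overline{u(y)}\,dy$. We write $\av{u}_J$ for the average of $u$ over $J$, and $\widehat u_J(\eta)=\av{ue_{-\eta}}_J$. For an interval $J$ with center $c(J)$ put $\chi_J(y)=(1+|y-c(J)|/|J|)^{-N}$. The exponent $N$ is arbitrarily large, and implicit constants may depend on it. They never depend on $m$ or on the shifts. For $\Xi\subset\R$ let $\Xi[r]=\Xi+[-r,r]$. Finally, $M$ is the uncentered Hardy--Littlewood maximal operator.

\section{Outline of the proof of the upper bound}\label{s:outline}

We reduce Theorem \ref{t:upper} to Lemma \ref{l:sift} and Proposition \ref{p:flat}, which are proved in Section \ref{s:proofs}. For Schwartz functions the series in the theorem converges pointwise, so we may assume that it is finite.

\subsection{Separation of scales}
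Fix an even Schwartz function $\phi$ with $\widehat\phi\ge0$, $\widehat\phi(0)>0$ and $\widehat\phi$ supported in $[-1/100,1/100]$. For $1\le|\lambda|\le2$ let
\[
\psi^\lambda(w)=e(-2\lambda w)\int\phi(u-w)\phi(u+w)\phi(u)\,du .
\]
Its Fourier transform is supported within $1/50$ of $-2\lambda$ and is nonzero at $-2\lambda$. Choose finitely many $\lambda$, and smooth $\zeta_\lambda$ compactly supported in $\{\widehat{\psi^\lambda}\ne0\}$, with $\sum_{j,\lambda}\zeta_\lambda(2^{-j}\eta)=1$ for $\eta\neq0$. For $\varphi\in\cS_0$, expand $\widehat\varphi(2^j\eta)\zeta_\lambda(\eta)/\widehat{\psi^\lambda}(\eta)$ in a Fourier series on the unit interval centered at $-2\lambda$. This gives
\[
\varphi=\sum_{j,\lambda,n}c_{j,\lambda,n}D_{2^{-j}}T_n\psi^\lambda,\qquad |c_{j,\lambda,n}|\lesssim2^{-|j|}(1+|n|)^{-10},
\]
where we used $\widehat\varphi(0)=0$ for $j<0$. In the term $(j,n)$ the shift $\tau_s$ becomes $2^j\tau_s+n$, so $m$ increases by $O(|j|+\log(2+|n|))$. By the triangle inequality for $\|\cdot\|_p^{\min\{1,p\}}$, it suffices to treat $\psi_s=c_sT_{\tau_s}\psi^\lambda$ with $|c_s|\le1$. By the same inequality, it suffices to bound the sum over one residue class of $s$ modulo $m$, uniformly in $m$.

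Thus let $\cL$ be a doubly infinite geometric progression of powers of two with ratio at least $2^m$. Write $\ell^+$ for the successor of $\ell\in\cL$. Let $|t_\ell|\le2^m\ell$ and $|c_\ell|\le1$, with finitely many $c_\ell$ nonzero. We study
\[
\Lambda(f_1,f_2,f_3)=\sum_{\ell\in\cL}c_\ell\iint\prod_{i=1}^3f_i(x+b_it)\,D_\ell\psi^\lambda(t-t_\ell)\,dt\,dx ,
\]
where $(b_1,b_2,b_3)$ is any permutation of $(-1,1,0)$. This class of forms is closed under permutation of the arguments.

\subsection{Interpolation}

\begin{proposition}\label{p:rwt}
Let $\eps>0$ and $0<|E_1|,|E_2|\le|E_3|<\infty$. There is $E_3'\subset E_3$ with $2|E_3'|\ge|E_3|$ such that
\[
|\Lambda(f_1,f_2,f_3)|\lesssim_\eps(|E_1||E_2|)^{1-\eps}|E_3|^{2\eps-1}
\]
whenever $|f_1|\le\one_{E_1}$, $|f_2|\le\one_{E_2}$ and $|f_3|\le\one_{E_3'}$.
\end{proposition}

This implies Theorem \ref{t:upper}. Let $\alpha_i=1/p_i\in(0,1)$ for $i=1,2$, and $\alpha_3=1-\alpha_1-\alpha_2$. For any three sets and small $\eps$, the proposition bounds the contribution of at least half of the largest set by $C\prod|E_i|^{\alpha_i}$. As long as the largest set is $E_1$ or $E_2$, remove that part and repeat. The bounds decrease geometrically, and after finitely many steps $E_3$ is largest. Hence the bilinear operator dual to $\Lambda$ is of restricted weak type $(p_1,p_2,p)$ for all $1<p_1,p_2<\infty$. The multilinear Marcinkiewicz theorem \cite[Section 7.2]{Grafakos} gives strong type at these exponents. The cases $p_1=\infty$ and $p_2=\infty$ follow by duality from the bounds into $L^1$ for the permuted forms.

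\subsection{Localization}
Let $\beta_i=1$ if $b_i\ne0$ and $\beta_i=-2$ if $b_i=0$. With $x_i=x+b_it_\ell$, define the wave packets
\[
\phi_i^{\ell,x,\xi}(y)=D_\ell\phi(y-x_i)\,e\big(\beta_i(\xi+\lambda b_i/\ell)(y-x_i)\big).
\]
By Fourier inversion, with $y_i=x_i+\ell(u+b_iw)$,
\begin{equation}\label{e:F}
F_\ell(x):=\ell\int\prod_{i=1}^3\av{f_i,\phi_i^{\ell,x,\xi}}\,d\xi=\iint e(-2\lambda w)\prod_{i=1}^3f_i(y_i)\phi(u+b_iw)\,du\,dw .
\end{equation}
Hence $\Lambda=\sum_\ell c_\ell\int F_\ell$. Note that $\sum\beta_iy_i=0$.

Let $\cM u(z)$ be the supremum of $\av{|u|}_V$ over all $\ell\in\cL$, all integers $|c|\le2$, and all open intervals $V\ni z+ct_\ell$ with $|V|\ge\ell$. Then
\begin{equation}\label{e:weak}
|\{\cM u>s\}|\lesssim\|u\|_1/s .
\end{equation}
Indeed, if $\av{|u|}_V>s$, then $V$ lies in a component $V'$ of $\{Mu>s\}$. If $\ell^+\le|V'|$, then $z\in5V'$. Otherwise $\ell$ is determined by $V'$, and $z$ lies in one of five translates of $V'$.

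The following setting is in force in the local estimates below and in Section \ref{s:proofs}. Let $0<\eps<1$, let $K\ge K_0(\eps)$ be large, and put $H=\lceil K^\eps\rceil$. Let $R$ be the least power of two above $K^{D_*}$, where $D_*=D_*(\eps)\ge1$ is chosen in Section \ref{ss:complete}. Assume that the ratio of $\cL$ is at least $2^mR^2$. The exponent in $H^C$ is always absolute. Implicit constants may depend on $\eps$ and on parameters chosen in terms of $\eps$, but not on $K$. In particular $\log K\lesssim H$. A quantity is \emph{negligible} if it is $O(K^{-N})$ for every $N$.

Fix a dyadic grid. Let $\cD$ be the set of its intervals with lengths in $\cL$, and let $\widehat I$ be the parent of $I$ in $\cD$. Call $I\in\cD$ \emph{good} if $\dist(I,\partial\widehat I)\ge|\widehat I|/10$. If $|I|=\ell$, put $I_i=I+\lfloor b_it_\ell/\ell\rfloor\ell$. The \emph{neighbors} of $I_i$ are the intervals $I_i+a\ell$ with $a\in\Z$, $|a|\le H$. Their union is $I_i^*$. If $I$ is good, all three sets $I_i^*$ lie in $\widehat I$. Given measurable functions $|c_\ell(x)|\le1$, put
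\[
\Lambda_I(f,g,h)=\int_Ic_{|I|}(x)F_{|I|}(x)\,dx,\qquad(f_1,f_2,f_3)=(f,g,h).
\]
For $|f|,|g|,|h|\le1$, formula \eqref{e:F} gives
\begin{equation}\label{e:single}
|\Lambda_I(f,g,h)|\lesssim\min\Big\{\frac1{|I|}\int|f|\chi_{I_1}\int|g|\chi_{I_2},\ \int|h|\chi_{I_3}\Big\}.
\end{equation}
For every dyadic $J$, summing over good $I$,
\begin{equation}\label{e:tail}
\sum_{\widehat I\subset J}\int_{J^c}\chi_{I_i}+\sum_{|\widehat I|\le|J|,\ \widehat I\not\subset J}\int_J\chi_{I_i}\lesssim H^{2-N}|J| .
\end{equation}
This holds because the $I_i$ of length $\ell$ are distinct and have distance at least $H\ell$ from $\partial J$, so they contribute $O(H^{2-N}\ell)$. In particular, in a sum over $\widehat I\subset J$ we may restrict the functions to $J$, at the cost of a negligible multiple of $|J|$.

\begin{proposition}\label{p:local}
Let $J_0$ be dyadic and let $\cI$ be a finite set of good intervals with $\widehat I\subset J_0$. Let $|f|\le\one_A$, $|g|,|h|\le1$ and $\kappa\ge1/K$. Suppose that $\av{|g|}_V\le\kappa$ for all intervals $V\supset I_2$, $I\in\cI$. Then
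\[
\Big|\sum_{I\in\cI}\Lambda_I(f,g,h)\Big|\lesssim H^C\big(\kappa|A\cap J_0|+K^{-1}|J_0|\big).
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:rwt}]
By scaling, $1\le|E_3|<2$. Let $u=\one_{E_1}/|E_1|+\one_{E_2}/|E_2|$ and $\Omega=\{\cM u>C_1\}$, with $C_1$ so large that $|\Omega|\le1/2$. Put $E_3'=E_3\setminus\Omega$. For a pair $(x,\ell)$ let $d$ be the supremum of $\av u_V$ over open intervals with $|V|\ge\ell$ that contain $x_1$ or $x_2$. Let $\Delta=\dist(x_3,\Omega^c)/\ell$. Then $d\lesssim1+\Delta$, and by \eqref{e:F}
\[
|F_\ell(x)|\lesssim d^2(1+\Delta)^{-4}|E_1||E_2| .
\]
So the pairs with $\Delta\ge1$ contribute $O(|E_1||E_2||\Omega|)$. Every other pair has $r<d\le2r$ for some dyadic $r\lesssim1$.

Fix $r$ and put $K=C_2/(r^2|E_1||E_2|)$, with $C_2$ large. Split $\cL$ into $O(\log K)$ progressions of ratio at least $2^mR^2$, and fix one. Each $x$ lies in a good interval of length $\ell$ of the standard dyadic grid or of the grid $\{2^j([0,1)+n+(-1)^j/3)\}$. Split the pairs accordingly and absorb all restrictions into $c_\ell(x)$. The intervals $I$ that occur satisfy the hypothesis of Proposition \ref{p:local} with $\kappa=Cr|E_2|$.

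For each such $I$ there are $x\in I$ and a component $V$ of $\{Mu>r\}$ with $|V|\ge|I|$ that contains $x_1$ or $x_2$. We have $\sum|V|\lesssim1/r$. For fixed $V$, the intervals with $|\widehat I|>|V|$ have only one possible length, and their total length is $O(|V|)$. Together they contribute $O(r|E_1||E_2|)$. All other intervals have $\widehat I\subset3V$. Apply Proposition \ref{p:local} on the maximal dyadic intervals $J_0$ in $\bigcup3V$. The level $r$ then contributes
\[
\lesssim H^Cr|E_1||E_2|\lesssim r^{1-2C\eps}(|E_1||E_2|)^{1-C\eps}.
\]
Sum over $r$ and rename $\eps$.
\end{proof}

\subsection{Flat sets}
Let $k\ge4$ be even. A subset $A$ of an interval $Q$ is \emph{$v$-flat in $Q$} if
\[
\Big(\frac1{|Q|}\int(\one_X\star\one_X)^k\Big)^{1/k}\le v|X|\qquad\text{for all measurable }X\subset A .
\]
The left side is at most $|X|(|X|/|Q|)^{1/k}$, so every set is $1$-flat. If $A$ is $v$-flat in $Q$, then its part in either half of $Q$ is $2v$-flat there. A set that is not flat has a structured part.

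\begin{lemma}\label{l:sift}
If $A\subset Q$ is not $v$-flat in $Q$, then there are sets $W\subset A$ and $Y\subset Q$, a function $\Theta:\R\to[0,1]$ and a number $\alpha\ge v/8$ such that
\[
|W|,|Y|\gtrsim_kv^{k^2}|Q|,\qquad\|\Theta\|_2^2\le32\alpha^2|W|/v,
\]
and $\Gamma(y):=|Y|^{-1}\int_Y\Theta(y+w)\,dw\ge\alpha$ for $y\in W$.
\end{lemma}

On flat sets there is an improved $L^2$ estimate. Let $J_0$ and $\cI$ be as in Proposition \ref{p:local}. Call a triple $(J_1,J_2,J_3)$ in $\cD$ \emph{attached} if, for some $I\in\cI$, either each $J_i$ is a neighbor of $I_i$, or $\widehat I\subset J_1=J_2=J_3\subset J_0$.

\begin{proposition}\label{p:flat}
For every $D\ge1$ there are $k$ and $D'$, depending on $D$ and $\eps$, such that the following holds if $D_*\ge D'$. Let $A\subset J_0$ and $K^{-2}\le v\le2$. Let $\cQ$ be a finite family of dyadic subintervals of $J_0$ with $\sum_{\cQ}|Q|\le R|J_0|$. Let $Q(y)\in\cQ$ contain $y$ and depend measurably on $y\in A$. Assume that
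\begin{equation}\label{e:hyp}
\{y\in A:Q(y)\subset Q\}\text{ is $v$-flat in $Q$ for every dyadic }Q\subsetneq J_0 .
\end{equation}
Let $|f|\le\one_A$ and $|g|,|h|\le\one_{J_0}$, and let $f_\ell$ be the restriction of $f$ to $\{y:R|Q(y)|\le\ell\}$. Then
\[
\Big|\sum_{I\in\cI}\Lambda_I(f_{|I|},g,h)\Big|\lesssim H^C\Big(\sqrt v\int|g|\,\Phi_h+K^{-D}|J_0|\Big),
\]
where $\Phi_h(z)$ is the supremum of $\av{\one_A}_{J_1}^{1/2}\av{|h|^2}_{J_3}^{1/2}$ over attached triples with $z\in J_2$, and is zero if there is none.
\end{proposition}

\subsection{Completing the proof}\label{ss:complete}

\begin{proof}[Proof of Proposition \ref{p:local}]
Let $n=\lceil1/\eps\rceil$ and $v_i=K^{-2+2i/n}$ for $0\le i\le n$. Put $D_0=1$. Let $k_i$ be given by Proposition \ref{p:flat} for $D=D_i$, and put $D_{i+1}=4k_i^2+3$. Take $D_*$ larger than all $D_{i+1}$ and all the corresponding numbers $D'$.

\textbf{The selection at level $i$.} Let $A'$ be a subset of a dyadic interval $J$. Go through the dyadic $Q\subset J$ in order of decreasing length, down to a length $\ell_0<|J|$ with $R\ell_0\le|I|$ for all $I\in\cI$. As long as the remaining part of $A'\cap Q$ is not $v_i$-flat in $Q$, with exponent $k_i$, remove a set $W$ given by Lemma \ref{l:sift}. Put $Q(y)=Q_W=Q$ for $y\in W$. To a point that is never removed assign the dyadic interval of length $\ell_0/2$ containing it. The sets $W$ are disjoint and $|W|\gtrsim K^{-2k_i^2}|Q_W|$. So the process ends, and the hypotheses of Proposition \ref{p:flat} hold on $J$ with $v=2v_i$.

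For $|f|\le\one_{A'}$, summing over $I\in\cI$ with $\widehat I\subset J$, we have
\begin{equation}\label{e:split}
\sum_I\Lambda_I(f,g,h)=\sum_I\Lambda_I(f_{|I|},g,h)+\sum_W\sum_{|I|<R|Q_W|}\Lambda_I(f\one_W,g,h).
\end{equation}
In the last inner sum, the intervals with $|\widehat I|>|Q_W|$ have at most two lengths. They contribute $O(\kappa|W|)$ by \eqref{e:single}. By \eqref{e:tail}, so do those with $|\widehat I|\le|Q_W|$ and $\widehat I\not\subset Q_W$. Only the intervals with $\widehat I\subset Q_W$ remain.

\textbf{Claim.} If $1\le i\le n$, if $W\subset Q=Q_W$ is removed at level $i-1$, and if $|f|\le\one_W$, then
\[
\Big|\sum_{I\in\cI,\ \widehat I\subset Q}\Lambda_I(f,g,h)\Big|\lesssim H^C\kappa|W| .
\]

The claim implies the proposition. Restrict the functions to $J_0$ and run the selection at level $0$ on $A\cap J_0$. Since $\Phi_h\le1$ and $\sqrt{v_0}=1/K$, the first term on the right of \eqref{e:split} is $O(H^CK^{-1}|J_0|)$. The claim handles the second.

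We prove the claim by downward induction on $i$. Restrict $g,h$ to $Q$ and run the selection at level $i$ on $W$. Nothing is removed if $i=n$. Otherwise the removed sets contribute $O(H^C\kappa|W|)$ by induction. It remains to bound the first term on the right of \eqref{e:split}.

Let $Y,\Theta,\alpha,\Gamma$ belong to $W$, and put $\beta=\beta_2/\beta_1$. In \eqref{e:F} we have $y_1+\beta y_2=(1+\beta)y_3$, and therefore
\[
\int\one_Y(\beta y_2-t)\,\Theta((1+\beta)y_3-t)\,dt=|Y|\,\Gamma(y_1).
\]
Put $f'=\alpha f/\Gamma$, $g^t(z)=g(z)\one_Y(\beta z-t)$ and $h^t(x)=h(x)\Theta((1+\beta)x-t)$. Then $|f'|\le\one_W$ and
\begin{equation}\label{e:avg}
\sum_I\Lambda_I(f_{|I|},g,h)=\frac1{\alpha|Y|}\int\sum_I\Lambda_I(f'_{|I|},g^t,h^t)\,dt .
\end{equation}
The integrand vanishes for $t$ outside a set of measure $O(|Q|)$. Apply Proposition \ref{p:flat} for each $t$. By the choice of $D_i$, the error terms contribute $O(H^CK^{-1}|W|)$. After the substitution $w=\beta z-t$, the main terms contribute at most a constant times
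\begin{equation}\label{e:mainterm}
\frac{H^C\sqrt{v_i}}{\alpha}\sup_{w\in Y}\int|g(z)|\,\Phi_{h^{\beta z-w}}(z)\,dz .
\end{equation}

Let $(J_1,J_2,J_3)$ be attached and let $z,z'\in J_2$. We have
\[
|h^{\beta z-w}(x)|\le\Theta\big(z+w+(1+\beta)(x-z)\big),\qquad(1+\beta)(b_3-b_2)=b_1-b_2 .
\]
It follows that
\[
\av{\one_W}_{J_1}^{1/2}\av{|h^{\beta z-w}|^2}_{J_3}^{1/2}\lesssim H\,G_w(z'),\qquad G_w=\big(\cM\one_W\cdot\cM(\Theta^2)(\cdot+w)\big)^{1/2}.
\]
Also $\av{|g|}_{J_2}\lesssim H\kappa$. Each superlevel set of $z\mapsto\sup_{J_2\ni z}\inf_{J_2}G_w$ is a disjoint union of intervals $J_2$, and lies in the corresponding superlevel set of $G_w$. So the integral in \eqref{e:mainterm} is $O(H^2\kappa\int_QG_w)$. By Cauchy--Schwarz, \eqref{e:weak} and $\Theta\le1$,
\[
\int_QG_w\lesssim(\log K)\,|W|^{1/2}\big(\alpha^2|W|/v_{i-1}\big)^{1/2}.
\]
Since $v_i/v_{i-1}\le H^2$, the claim follows.
\end{proof}

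\section{Proofs of the intermediate results}\label{s:proofs}

\subsection{Sifting}

\begin{proof}[Proof of Lemma \ref{l:sift}]
Let $|Q|=1$ and let $X\subset A$ violate flatness. Then $|X|>v^k$. Put $M_j=\int(\one_X\star\one_X)^j$, so that $M_k>(v|X|)^k\ge v^{k(k+1)}$. H\"older's inequality on $[-1,1]$ gives $M_k\ge\frac12v|X|M_{k-1}$. For $w\in\R^{k-2}$ let $Y_w=X\cap\bigcap_i(X-w_i)$. Then $\int\one_{Y_w}\star\one_{Y_w}\,dw=(\one_X\star\one_X)^{k-1}$, whence
\[
\int|Y_w|^2\,dw=M_{k-1},\qquad\int\|\one_X*\one_{Y_w}\|_2^2\,dw=M_k .
\]
The $w$ with $|Y_w|^2<2^{-k}M_k$ contribute at most $M_k/4$ to the second integral. So some $Y=Y_w$ has $|Y|^2\ge2^{-k}M_k$ and is such that $\Theta=\one_X*\one_Y/|Y|$ satisfies $\|\Theta\|_2^2=\omega|X|$ with $v/4\le\omega\le1$.

Now $\int_X\Gamma=\omega|X|$ and $\Gamma\le1$. There is $\alpha\in[\omega/2,1]$ such that $W=X\cap\{\Gamma\ge\alpha\}$ satisfies $\alpha^2|W|\ge\omega^2|X|/8$. Otherwise, integrating the distribution function would give $\int_X\Gamma\le\frac34\omega|X|$. The stated bounds follow.
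\end{proof}

\subsection{Trees and sizes}
A \emph{tile} $P$ consists of a good interval $I=I_P$, a point $x_P\in I$ and a frequency $\xi_P$. We consider finite families in which, for each $I$ and $n\in\Z$, at most one tile has $|I|\xi_P\in[n,n+1)$. Write $\phi_{i,P}=\phi_i^{|I|,x_P,\xi_P}$ and $\xi_{i,P}=\xi_P+\lambda b_i/|I|$. The Fourier support of $\phi_{i,P}$ lies within $1/(100|I|)$ of $\beta_i\xi_{i,P}$. Choose in each rectangle $I\times|I|^{-1}[n,n+1)$ a point at which the modulus of the product in \eqref{e:F} is at least half its supremum. Then
\begin{equation}\label{e:tiles}
|\Lambda_I(f_1,f_2,f_3)|\le2\sum_{P:\,I_P=I}|I|\prod_{i=1}^3|\av{f_i,\phi_{i,P}}| ,
\end{equation}
and it suffices to bound finite subsums.

For $J\in\cD$ and $\xi\in\R$, the \emph{tree} $(J,\xi)$ consists of the tiles with $\widehat I\subset J$ and $|\xi_P-\xi|\le4/|I|$. Such a tile is \emph{$i$-lacunary} if $|\xi_{i,P}-\xi|\ge1/(2|I|)$. This holds for at least two values of $i$. For numbers $a_P\ge0$, let $\size_i(a)$ be the larger of
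\[
\sup_Pa_P\qquad\text{and}\qquad\sup_{(J,\xi)}\Big(\frac1{|J|}\sum_{P\text{ $i$-lacunary in }(J,\xi)}|I_P|a_P^2\Big)^{1/2}.
\]

\begin{lemma}\label{l:LT}
Let $u_i\in L^2(\R;\ell^2)$ and $0\le a_{i,P}\le\|\av{u_i,\phi_{i,P}}\|_{\ell^2}$. If $0\le\theta_i<1$ and $\sum\theta_i=1$, then
\[
\sum_P|I_P|\,a_{1,P}a_{2,P}a_{3,P}\lesssim\prod_{i=1}^3\size_i(a_i)^{\theta_i}\|u_i\|_2^{1-\theta_i}.
\]
\end{lemma}

\begin{proof}
Fix $i$, write $a=a_i$ and $u=u_i$, and suppose $\size_i(a)\le2\mu$. We show that the size can be lowered to $\mu$ by removing trees and single tiles of total length $O(\mu^{-2}\|u\|_2^2)$. Here the length of a tree is $|J|$ and that of a tile is $|I|$.

In a first round, repeatedly select a remaining tile $P$ with $a_P>\mu$ and $|I|$ maximal. Put $J_P=I_i$, and remove $P$ and the tree $(J_P,\xi_P)$. In a second round, consider the trees $(J,\xi)$ whose remaining tiles with $\xi_{i,P}\ge\xi+1/(2|I|)$ satisfy $\sum|I|a_P^2\ge\mu^2|J|/2$. Take one with $\xi$ maximal, select these tiles, put $J_P=J$ for them, remove the whole tree, and repeat. The third round is the mirror image of the second. Afterwards the size is at most $\mu$.

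If $P,P'$ are selected in the same round, then
\begin{equation}\label{e:disj}
|I'|<|I|,\quad|\xi_{i,P}-\xi_{i,P'}|\le\frac1{10|I'|}\qquad\Longrightarrow\qquad I_i'\cap J_P=\emptyset .
\end{equation}
Indeed, $P'$ is selected after $P$. In the second round this is because its tree has a smaller frequency, and the third round is symmetric. Moreover $P'$ meets the frequency condition of the tree removed together with $P$. Hence $\widehat{I'}$, which contains $I_i'$, is disjoint from $J_P$.

Let $L$ be the total length removed in one round and let $S=\sum|I|a_P^2$, summed over the selected tiles. Then $\mu^2L\lesssim S$, and by duality
\[
S^2\le\|u\|_2^2\sum_{P,P'}|I||I'|\,a_Pa_{P'}\,|\av{\phi_{i,P},\phi_{i,P'}}| .
\]
Pairs of equal length contribute $O(S)$ to the sum, by Schur's test. Fix $P$ and consider the shorter $P'$ with $\av{\phi_{i,P},\phi_{i,P'}}\neq0$. Apply \eqref{e:disj} to $P$ and $P'$, and to any two such $P'$ of different lengths. It shows that the intervals $I_i'$ lie outside $J_P$ and have bounded overlap. So the pairs of different lengths contribute
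\[
\lesssim\mu^2\sum_P\int_{J_P^c}\chi_{I_i}\lesssim\mu^2L\lesssim S .
\]
Thus $\mu^2L\lesssim S\lesssim\|u\|_2^2$.

Normalize $\|u_i\|_2=1$ and let $s_i=\size_i(a_i)$. Apply the removal for $i=1,2,3$ and successive values $\mu=2^{-n}$. By H\"older's inequality, a tree or a single tile contributes at most a constant times its length times its three sizes. The total is
\[
\lesssim\sum_{n\in\Z}2^{2n}\prod_i\min\{s_i,2^{-n}\}.
\]
If $s_1\le s_2\le s_3$, this is $O(s_1\log(2s_2/s_1))=O(\prod s_i^{\theta_i})$. The other orders are the same.
\end{proof}

\subsection{Control of sizes}
We use the classical square function estimate. Suppose the functions $\varphi_P$ have mean zero and satisfy $|I||\varphi_P|+|I|^2|\varphi_P'|\le\chi_{I_i}$, with $I_i\subset J$ and boundedly many $P$ for each $I$. Then
\begin{equation}\label{e:sq}
\sum_P|I||\av{u,\varphi_P}|^2\lesssim\min\{\|u\|_2^2,\ \|u\|_\infty^2|J|\}.
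\end{equation}
This applies to $e_{-\beta_i\xi}\phi_{i,P}$ for the $i$-lacunary tiles of a tree $(J,\xi)$. Hence $\size_i(|\av{u,\phi_{i,P}}|)\lesssim\|u\|_\infty$. We also need a refinement.

\begin{lemma}\label{l:CZ}
Let $u$ be bounded and let $\cQ'$ be a family of disjoint dyadic intervals. Suppose that, for each tile considered below, $u$ vanishes on $I_i^*\setminus\bigcup\cQ'$ and every $Q\in\cQ'$ meeting $I_i^*$ has $|Q|\le|I|$. Put
\[
\Gamma_Q(\xi)=\sup\{|\widehat u_Q(\eta)|:|\eta-\beta_i\xi|\le H/|Q|\}.
\]
Then $|\av{u,\phi_{i,P}}|\lesssim\sup_{Q\subset I_i^*}\Gamma_Q(\xi_P)+H^{-N}\|u\|_\infty$. For any set of $i$-lacunary tiles of a tree $(J,\xi)$,
\[
\sum_P|I||\av{u,\phi_{i,P}}|^2\lesssim\sum_Q|Q|\Gamma_Q(\xi)^2+H^{-N}\|u\|_\infty^2|J|,
\]
where $Q$ runs over the members of $\cQ'$ contained in one of the sets $I_i^*$.
\end{lemma}

\begin{proof}
After a modulation, $\xi=0$ (for the first bound, $\xi_P=0$). Let $\Gamma_Q'=\Gamma_Q(0)+H^{-N}\|u\|_\infty$. If $|Q|^j|\varphi^{(j)}|\lesssim_j1$ on $2Q$ for all $j$, then a smooth cutoff and a Fourier series on $2Q$ give $|\int_Qu\varphi|\lesssim|Q|\Gamma'_Q$. This proves the first bound.

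For the second, write $\phi_{i,P}$ as the sum of two functions of mean zero, a bump $\varphi_P$ supported in $I_i^*$ and $H^{-N}$ times a bump. The latter is handled by \eqref{e:sq}. Let $u'=\sum_Q\av u_Q\one_Q$. By \eqref{e:sq}, $\sum|I||\av{u',\varphi_P}|^2\lesssim\sum|Q|\Gamma_Q(0)^2$. Applying the first paragraph to $\varphi_P-\av{\varphi_P}_Q$ gives
\[
|\av{u-u',\varphi_P}|\lesssim\sum_{Q\subset I_i^*}\Gamma_Q'\frac{|Q|^2}{|I|^2}\chi_{I_i}(c(Q)).
\]
By Cauchy--Schwarz, $|I|$ times the square of this is $\lesssim\sum_{Q\subset I_i^*}|Q|\Gamma_Q'^2(|Q|/|I|)^2\chi_{I_i}(c(Q))$. Now sum over $P$.
\end{proof}

\subsection{Large spectra along a chain of intervals}\label{ss:spectra}
From now on $\delta=K^{-4D}$, $k$ is an even integer with $k\ge4D/\eps$, and $q=k/(k-1)$. Thus $\delta^{-1/k}\le H$. For finite positive measures on $\R$ and $\rho>0$ put
\begin{align*}
[\nu_1,\dots,\nu_k]_\rho&=\int e^{-\pi\rho^2(\eta_1-\eta_2+\dots-\eta_k)^2}\,d\nu_1(\eta_1)\cdots d\nu_k(\eta_k)\\
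&=\int\widehat{\nu_1}(\rho t)\overline{\widehat{\nu_2}(\rho t)}\cdots\overline{\widehat{\nu_k}(\rho t)}\,e^{-\pi t^2}\,dt ,
\end{align*}
and $\|\nu\|_\rho=[\nu,\dots,\nu]_\rho^{1/k}$. The first formula shows that this increases with the measures and decreases in $\rho$. The second gives H\"older's inequality and the triangle inequality. Splitting $\R$ into cells of length $1/\rho$ and applying Cauchy--Schwarz gives
\begin{equation}\label{e:energy}
\|\nu\|_\rho^k\approx\nu^{\otimes k}\{|\eta_1-\eta_2+\dots-\eta_k|\le C/\rho\}
\end{equation}
for each fixed $C>0$. So moving every point by $O(1/\rho)$ changes $\|\nu\|_\rho$ by a bounded factor. For a complex measure with $|\mu|\le\nu$ and an interval $V$ of length $\rho$, majorizing $\one_V$ by a Gaussian gives
\begin{equation}\label{e:major}
\int_V\Big|\int e_\eta(x)\,d\mu(\eta)\Big|^kdx\lesssim\rho\|\nu\|_\rho^k .
\end{equation}
For compact $\Xi$ let $\cN_\rho(\Xi)=\sup\{\nu(\Xi):\|\nu\|_\rho\le1\}$. This is subadditive in $\Xi$ and increasing in $\rho$. It changes by a bounded factor if $\Xi$ is replaced by $\Xi[C/\rho]$ or by $(\beta_1/\beta_2)\Xi$.

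Let $J\in\cD$. Let $\cG$ consist either of all dyadic subintervals of $J$ or of all subintervals in $\cD$, down to some fixed length. Let $\pi$ be a permutation of $\cG$ that fixes $J$ and sends every other interval to one with the same parent in $\cG$. All intervals $V,V',V_0$ below belong to $\cG$. The next lemma is a shifted version of the dual form of Doob's inequality.

\begin{lemma}\label{l:doob}
Let $\rho$ be a power of two and let $\Delta$ be a bounded function. For $V\subset V_0$ with $|V|\ge\rho$ put
\[
N_\rho(V_0,V)=\sup_{\|\nu\|_\rho\le1}\int\max_{V\subset V'\subset V_0}|\widehat\Delta_{\pi V'}(\eta)|\,d\nu(\eta).
\]
Then every disjoint family of such $V$ satisfies $\sum_V|V|N_\rho(V_0,V)\lesssim|V_0|\av{|\Delta|^q}_{V_0\cup\pi V_0}^{1/q}$.
\end{lemma}

\begin{proof}
Take $\nu_V$ with $\|\nu_V\|_\rho\le1$, and split $\nu_V=\sum_{V'}\nu_{V,V'}$ according to the maximizing $V'$. Put $\mu_{V'}=|V'|^{-1}\sum_V|V|\nu_{V,V'}$. The quantity to be bounded is $\int\Delta\overline\Psi$, where
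\[
\Psi=\sum_{V'}\one_{\pi V'}\int\epsilon_{V'}(\eta)e_\eta\,d\mu_{V'}(\eta)
\]
with suitable $|\epsilon_{V'}|=1$. This function is supported in $V_0\cup\pi V_0$. Let
\[
\mu^\pi(x)=\sum_{V':\,x\in\pi V'}\mu_{V'},\qquad X_\pi^k=\int\|\mu^\pi(x)\|_\rho^k\,dx .
\]
By \eqref{e:major}, $\|\Psi\|_k\lesssim X_\pi$. So it suffices to show $X_\pi\lesssim|V_0|^{1/k}$.

Let $\sigma_{V'}$ be the sum of the $\mu_{V''}$ with $\pi V''\supset\pi V'$. Expand the $k$-th power and single out a factor with the smallest interval. This gives
\[
X_\pi^k\le k\sum_{V'}|V'|\,[\mu_{V'},\sigma_{V'},\dots,\sigma_{V'}]_\rho=k\sum_V\sum_{V'}|V|\,[\nu_{V,V'},\sigma_{V'},\dots,\sigma_{V'}]_\rho .
\]
The intervals $V'$ and $\pi V'$ have the same strict ancestors. Hence $\sigma_{V'}\le\mu^\pi(x)+\mu^{\rm id}(x)$ for $x\in V'$. Insert this for $x\in V$, sum over $V'$, and use H\"older's inequality:
\[
X_\pi^k\le k\int_{V_0}\|\mu^\pi(x)+\mu^{\rm id}(x)\|_\rho^{k-1}\,dx\le k|V_0|^{1/k}(X_\pi+X_{\rm id})^{k-1}.
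\]
The same inequality for the identity in place of $\pi$ bounds $X_{\rm id}$. The bound for $X_\pi$ follows.
\end{proof}

\begin{lemma}\label{l:spec}
Let $|g|\le1$, let $\sigma=\av{|g|}_J+\delta$, and let $\delta\le\gamma\le20$. Call an interval \emph{tame} if the average of $|g|$ over it is at most $20\sigma$. Let $\Xi^\pi_\gamma(V)$ be the set of $\eta$ such that $|\widehat g_{\pi V'}(\eta)|\ge\gamma\sigma$ for some $V'\supset V$ with $\pi V'$ tame. If $D_*$ is large in terms of $D$ and $k$, then the intervals $V$ with
\[
\cN_{|V|/R}(\Xi^\pi_\gamma(V))>H^5\gamma^{-2}
\]
cover a set of measure $O(H^{-2}|J|)$.
\end{lemma}

\begin{proof}
Put $g'=g/(20H\sigma)$ and $\gamma'=\gamma/(20H)$. Then $\av{|g'|^q}_V\le1$ on tame intervals, including $J$.

\textbf{Approximation.} We construct a function $\theta$ on $J$, starting from $\theta=0$, and write $G=|\theta|^{k-2}\theta$. Go through the tame intervals $V$ in order of decreasing length. On $V$ repeat the following until neither case applies. If $\av{|\theta|^k}_V>2^k$, reset $\theta$ to zero on $V$. Otherwise, if $|\widehat{(g'-G)}_V(\eta)|>\gamma'/2$ for some $\eta$, add $c_k\gamma'\epsilon e_\eta$ to $\theta$ on $V$. Here $\epsilon$ is the phase of this coefficient and $c_k>0$ is small. Call the second operation a \emph{step}.

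The potential $\int_J(\operatorname{Re}g'\overline\theta-|\theta|^k/k)$ starts at zero and is at most $|J|$ by Young's inequality. A reset does not decrease it, since $2^{k-1}\ge k$. By Taylor's formula, a step increases it by at least
\[
\big(c_k\gamma'^2/2-O_k(c_k^2\gamma'^2)\big)|V|\gtrsim\gamma'^2|V| .
\]
So the process ends, and the intervals $J_j$ of the steps satisfy
\begin{equation}\label{e:steps}
\sum_j|J_j|\lesssim\gamma'^{-2}|J| .
\end{equation}
Let $\Delta_j$ be the change of $G$ in step $j$, extended by zero outside $J_j$. With $\theta$ as it was before the step, $|\Delta_j|\lesssim\gamma'(1+|\theta|)^{k-2}$. Hence
\begin{equation}\label{e:Delta}
\av{|\Delta_j|^r}_{J_j}^{1/r}\lesssim\gamma',\qquad r=\frac k{k-2}>q .
\end{equation}
When $V$ is finished, $|\widehat{(g'-G)}_V|\le\gamma'/2$ everywhere, and on $V$ the function $G$ is a sum of some of the $\Delta_j$ with $J_j\supset V$.

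Let $n_0=H^2\gamma'^{-2}$. Discard every $V$ for which some $V'\supset V$ has $\pi V'$ contained in more than $n_0$ of the $J_j$, counted with multiplicity. If $\pi V'\subset V_0$, then $V'\subset V_0\cup\pi^{-1}V_0$. So by \eqref{e:steps} the discarded intervals cover a set of measure $O(H^{-2}|J|)$. We now need only those steps after which $\theta$ has at most $n_0$ terms on $J_j$. For these, $\Delta_j$ agrees on $J_j$ with a trigonometric polynomial whose spectrum $\Sigma_j$ has at most $2n_0^{k-1}$ points and whose coefficients have absolute sum at most $2n_0^{k-1}$. Take $D_*$ so large that $R\ge8n_0^k/\gamma'$. Then for $V'\subset J_j$ we have $|\widehat{(\Delta_j)}_{V'}|\le\gamma'/(4n_0)$ outside $\Sigma_j[R/|V'|]$. Consequently, if $V$ is not discarded,
\begin{equation}\label{e:Nsum}
\cN_{|V|/R}(\Xi_\gamma^\pi(V))\le\frac4{\gamma'}\sum_jN_j(V),
\end{equation}
where
\[
N_j(V)=\sup_{\|\nu\|_{|V|/R}\le1}\int_{\Sigma_j[R/|V|]}\ \max_{V'\supset V,\ \pi V'\subset J_j}|\widehat{(\Delta_j)}_{\pi V'}|\,d\nu .
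\]

\textbf{One step.} We claim that
\begin{equation}\label{e:onestep}
\int\sup_{V\ni x}N_j(V)\,dx\lesssim\gamma'|J_j|\log K .
\end{equation}
Together with \eqref{e:steps} and \eqref{e:Nsum}, this bounds the integral of the supremum of the left side of \eqref{e:Nsum} by $O(H^3\gamma^{-2}|J|)$. The lemma then follows from Chebyshev's inequality.

We have $N_j(V)=0$ unless $V\subset V_0$, where $V_0$ is $J_j$ or $\pi^{-1}J_j$. Fix $V_0$. The alternating sums of $k$ points of $\Sigma_j$ take $K^{O(1)}$ values. So the numbers $|V|/R$ fall into $K^{O(1)}$ classes, on each of which the right side of \eqref{e:energy} is constant for measures on $\Sigma_j$. Let $\rho$ be the least element of the class of $|V|/R$. Moving a measure $\nu$ on $\Sigma_j[R/|V|]$ to $\Sigma_j$ and back shows $\|\nu\|_\rho\lesssim\|\nu\|_{|V|/R}$. Hence $N_j(V)\lesssim N_\rho(V_0,V)$, with $\Delta=\Delta_j$.

Fix $\rho$. By Lemma \ref{l:doob}, the maximal $V$ with $N_\rho(V_0,V)>C\av{|\Delta|^q}_{V_0\cup\pi V_0}^{1/q}$ have total length at most $|V_0|/2$, for a suitable $C=C(k)$. Repeat the construction inside each of them. Let $d_\rho(x)$ be the number of stopping intervals containing $x$. Then $|\{d_\rho>n\}|\le2^{-n}|V_0|$. Split the maximum in the definition of $N_\rho$ at the stopping intervals. For $x\in V$ this gives
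\[
N_\rho(V_0,V)\lesssim d_\rho(x)\,M^\pi\Delta(x),\qquad M^\pi\Delta(x)=\sup_{V'\ni x}\av{|\Delta|^q}_{V'\cup\pi V'}^{1/q}.
\]
The superlevel sets of $M^\pi\Delta$ have at most twice the measure of those of the unshifted maximal function, again because $\pi$ preserves parents. So $M^\pi$ is bounded on $L^r$. Also $\|\max_\rho d_\rho\|_{r'}\lesssim|V_0|^{1/r'}\log K$. Now H\"older's inequality and \eqref{e:Delta} give \eqref{e:onestep}.
\end{proof}

\subsection{The estimate for flat sets}\label{ss:flatproof}

\begin{proof}[Proof of Proposition \ref{p:flat}]
We keep $\delta$ and $k$ from Section \ref{ss:spectra} and take $D'$ as required in Lemma \ref{l:spec}. Errors of size $H^C\delta^{1/4}|J_0|$ are acceptable.

\textbf{Step 1: Removing the truncation.} For $Q\in\cQ$ let $\ell(Q)$ be the largest element of $\cL$ below $R|Q|$. Thus $R|Q|\le\ell$ if and only if $\ell(Q)<\ell$. Mark $J\in\cD$ if $\dist(J,Q)\le2H|J|$ for some $Q\in\cQ$ with $\ell(Q)=|J|$. The marked intervals have total length $O(HR^2|J_0|)$. Let $n(y,\ell)$ count the marked intervals of length at least $\ell$ that contain $y$. The number $j(Q)=n(y,\ell(Q))$ does not depend on $y\in Q$. Write $j(y)=j(Q(y))$ for $y\in A$. For $I\in\cI$ of length $\ell$, let $j(I)$ be the value of $n(\cdot,\ell^+)$ on $\widehat I$, increased by one if $I_1^*$ meets some $Q$ with $\ell(Q)=\ell$. Then
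\begin{equation}\label{e:clock}
R|Q|\le|I|\iff j(Q)>j(I)\qquad\text{whenever $Q\in\cQ$ meets }I_1^* .
\end{equation}
Indeed, let $y\in Q\cap I_1^*$. If $\ell(Q)>\ell$, then $j(Q)\le n(y,\ell^+)\le j(I)$. If $\ell(Q)=\ell$, then $j(Q)=j(I)$. If $\ell(Q)<\ell$, then $j(Q)>n(y,\ell)\ge j(I)$, because all neighbors of $I_1$ are marked whenever $j(I)$ was increased.

For $y\notin I_1^*$ and $Q=Q(y)$, the equivalence can fail only in three cases: $I_1$ is marked, or $y$ lies in a marked interval of length $\ell$, or a longer marked interval contains exactly one of $y$ and $\widehat I$. By \eqref{e:single} and \eqref{e:tail}, replacing $f_{|I|}$ by $f\one_{\{j>j(I)\}}$ therefore costs a negligible multiple of the total marked length.

By the binary expansion, the set of integers above $j(I)$ is a disjoint union $\bigcup_{a\ge0}Z_a(I)$. Here $Z_a(I)$ is empty or is a dyadic block of $2^a$ integers, all at least $2^a$. For a block $Z$ put $A_Z=\{y\in A:j(y)\in Z\}$. For fixed $a$ these sets are disjoint. Also $|\{j\ge s\}|\lesssim HR^2|J_0|/s$. Put $n_1=R^2\delta^{-2}$. Apply \eqref{e:tiles} and Lemma \ref{l:LT} with $\theta=(0,\frac12,\frac12)$ to the vector $(f\one_{A_Z\cap\{j\ge n_1\}})_Z$, for each $a$. This shows that the part of $f$ on $\{j\ge n_1\}$ contributes
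\[
\lesssim\sum_a|\{j\ge\max(n_1,2^a)\}|^{1/2}|J_0|^{1/2}\lesssim H^2\delta|J_0| .
\]
So we may assume that $j<n_1$ wherever $f\neq0$. Only $O(\log K)$ values of $a$ remain, each with at most $n_1$ blocks. Fix $a$, write $Z(I)=Z_a(I)$, and discard the $I$ for which this is empty. We have to estimate
\[
\sum_I|\Lambda_I(f\one_{A_{Z(I)}},g,h)| .
\]
Let $\cQ_Z$ be the family of maximal $Q\in\cQ$ with $j(Q)\in Z$. It covers $A_Z$. If $Q\in\cQ_{Z(I)}$ meets $I_1^*$, then $|Q|\le|I|/R$ by \eqref{e:clock}, and $A_{Z(I)}\cap Q$ is $v$-flat in $Q$ by \eqref{e:hyp}.

\textbf{Step 2: Stopping intervals.} Let $\ell_0$ be the least length in $\cI$. We construct a family of \emph{tops}, starting with the maximal intervals of $\cD$ in $J_0$. Let $J$ be a top and put $\sigma=\av{|g|}_J+\delta$. Apply Lemma \ref{l:spec}, down to length $\ell_0$, for all $\gamma\in2^\Z\delta\cap[\delta,20]$ and the following permutations. On the full dyadic grid, take the identity and the exchange of the two halves of each interval. On $\cD$, take for each integer $|a'|\le2H$ the cyclic rotation within each parent that moves an interval of length $\ell$ by
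\[
\big(\lfloor b_2t_\ell/\ell\rfloor-\lfloor b_1t_\ell/\ell\rfloor+a'\big)\ell\pmod{\ell^+}.
\]
Let $U$ be the union of all the resulting exceptional intervals and of the dyadic $V\subset J$ with $\av{|g|}_V>10\sigma$. Then $|U|\le|J|/2$, since $K$ is large. The maximal intervals of $\cD$ in $U$, of length at least $\ell_0$, are the next tops.

Assign $I$ to the smallest top $J$ containing $\widehat I$, so that $\widehat I\not\subset U$. Call $I$ \emph{regular} if no neighbor of $I_1$ or $I_2$ is contained in $U$. If $I$ is not regular, one of these neighbors is a top. So each top gives rise to $O(H)$ irregular intervals, all with the same length and parent as that top.

\textbf{Step 3: Regular intervals.} We show that the regular intervals assigned to $J$ contribute
\begin{equation}\label{e:regular}
\lesssim H^C\big(\sqrt v\,\sigma\,|A\cap J|^{1/2}\|h\one_J\|_2+\delta^{1/4}|J|\big).
\end{equation}
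Restrict the functions to $J$ and pass to tiles by \eqref{e:tiles}. Let $\mathcal C(I)$ consist of the neighbors of $I_2$ and the halves of all dyadic $V$ with $\widehat I\subset V\subset J$. These intervals are tame. So
\[
\gamma(P):=\sigma^{-1}\max\{|\widehat g_V(\eta)|:V\in\mathcal C(I),\ |\eta-\beta_2\xi_P|\le H/|I|\}\le20 .
\]

\emph{The size of $g$.} If $\gamma\ge\delta$, then on the tiles with $\gamma(P)\le2\gamma$ we have
\begin{equation}\label{e:gsize}
\size_2(|\av{g,\phi_{2,P}}|)\lesssim H\gamma\sigma .
\end{equation}
For single tiles, Lemma \ref{l:CZ} applied to the neighbors of $I_2$ gives the bound $O(\gamma\sigma)$. Now take a nonempty tree $(J',\xi)$, where we may assume $J'\subset J$. Partition $J'$ into the maximal dyadic $Q$ that either have length $\ell_0$, or have a half $Q'$ with $|\widehat g_{Q'}(\eta)|>2\gamma\sigma$ for some $|\eta-\beta_2\xi|\le H/|Q'|$. By the definition of $\gamma(P)$, no such $Q$ contains the parent $\widehat I$ for a tile of the tree. In particular $Q\ne J'$, so $\Gamma_Q(\xi)\le2\gamma\sigma$ by maximality. If $I_2^*$ meets a $Q$ with $|Q|>|I|$, then $|Q|<|\widehat I|$. For given $Q$, such tiles have total length $O(H|Q|)$, and we use the bound for single tiles. Lemma \ref{l:CZ} handles the other tiles. This proves \eqref{e:gsize}.

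By Lemma \ref{l:LT} with $\theta=(0,\frac12,\frac12)$, the tiles with $\gamma(P)\le\delta$ contribute $O(H\delta^{1/2}|J|)$. It remains to consider the tiles with $\gamma<\gamma(P)\le2\gamma$, for one of the $O(\log K)$ values of $\gamma$ from Step 2.

\emph{The projection of $f$.} For a block $Z$ and $Q\in\cQ_Z$, let $\Xi_Q$ be the set of frequencies $\beta_1\xi_P$ of those tiles in our class with $Z(I)=Z$ and $Q\cap I_1^*\neq\emptyset$. Suppose that it is nonempty. Take such a tile of least length, and let $V$ be the neighbor of its interval $I_1$ that contains $Q$. Then $V\not\subset U$ and $|Q|\le|V|/R$. For any of these tiles $P$, let $V'\supset V$ be the neighbor of $I_1$ containing $Q$. The interval of $\mathcal C(I)$ at which $\gamma(P)$ is attained is the image, under one of our permutations, of $V'$ or of a dyadic ancestor of $V'$. Hence
\[
\Xi_Q\subset\frac{\beta_1}{\beta_2}\bigcup_\pi\Xi_\gamma^\pi(V)\big[H/|V|\big].
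\]
Put $\rho=\delta|Q|$ and $\rho'=\rho/(3H)$. There are $O(H)$ permutations and $V$ is not exceptional, so $\cN_{\rho'}(\Xi_Q[1/\rho'])\lesssim H^6\gamma^{-2}$. Let $u=f\one_{A_Z\cap Q}$ and $d\nu=|\widehat u|^2d\eta$. Flatness gives $\|\nu\|_{\rho'}\le(|Q|/\rho')^{1/k}v|A_Z\cap Q|$. Therefore
\begin{equation}\label{e:gain}
\int_{\Xi_Q[3H/\rho]}|\widehat u|^2\lesssim H^Cv\gamma^{-2}|A_Z\cap Q| .
\end{equation}

Fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=1$, and let $\vartheta$ be the convolution of $\one_{\Xi_Q[2H/\rho]}$ with the Fourier transform of $\zeta(\cdot/\rho)$. Then $\vartheta$ is bounded, it is $1+O(H^{-N})$ on $\Xi_Q[H/\rho]$, and it is $O(H^{-N})$ outside $\Xi_Q[3H/\rho]$. The function $u'$ with $\widehat{u'}=\vartheta\widehat u$ is supported in $Q[\rho]$. Let $\widetilde f_Q$ be the restriction of $u'$ to $Q\cap\{|u'|\le1/\delta\}$. By Cauchy--Schwarz and Chebyshev's inequality,
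\[
\|u'-\widetilde f_Q\|_1\lesssim\rho^{1/2}\|u\|_2+\delta\|u\|_2^2 .
\]
It follows that
\begin{equation}\label{e:err}
|\widehat{(u-\widetilde f_Q)}_Q(\eta)|^2\lesssim\delta\,\av{\one_{A_Z}}_Q\qquad\text{for }\eta\in\Xi_Q[H/\rho].
\end{equation}
Let $\widetilde f_Z$ be the sum of the $\widetilde f_Q$ over all $Q\in\cQ_Z$ with $\Xi_Q\ne\emptyset$. Then $\sum_Z\|\widetilde f_Z\|_2^2\lesssim|J|$, and by \eqref{e:gain}
\begin{equation}\label{e:fenergy}
\sum_Z\|\widetilde f_Z\|_2^2\lesssim H^Cv\gamma^{-2}|A\cap J| .
\end{equation}

\emph{Conclusion.} Split $f\one_{A_Z}=\widetilde f_Z+r_Z$. Apply Lemma \ref{l:CZ} to each $r_Z$, with the family $\cQ_Z$, and use \eqref{e:err}. The sets $A_Z$ are disjoint, there are at most $n_1$ blocks, and $\|r_Z\|_\infty\lesssim1/\delta$. Summing over $Z$ within a tree, we obtain
\[
\size_1\big(|\av{r_{Z(I_P)},\phi_{1,P}}|\big)\lesssim\delta^{1/2}.
\]
Lemma \ref{l:LT} with $u_1=(r_Z)_Z$ and $\theta=(\frac12,0,\frac12)$ bounds the contribution of the $r_Z$ by $O(\delta^{1/4}|J|)$. For the $\widetilde f_Z$ use $\theta=(0,1-\frac1k,\frac1k)$, together with \eqref{e:gsize} and \eqref{e:fenergy}. This gives the bound
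\[
H^C\gamma^{-1}\sqrt{v|A\cap J|}\;(\gamma\sigma)^{1-1/k}\,|J|^{1/(2k)}\|h\one_J\|_2^{1-1/k}.
\]
Here $(\gamma\sigma)^{-1/k}\le H^2$, and the product of the last two factors is at most $H(\|h\one_J\|_2+\delta|J|^{1/2})$. This proves \eqref{e:regular}.

\textbf{Step 4: Irregular intervals.} Let $I$ be irregular and rescale so that $|I|=1$. Up to a negligible error we may restrict the three functions to the sets $I_i^*$. Split them into $O(H^3)$ triples of pieces supported on neighbors $(J_1,J_2,J_3)$. By \eqref{e:clock} and \eqref{e:hyp}, the first piece is bounded by $\one_X$ for a set $X\subset A\cap J_1$ that is $v$-flat in $J_1$. Let $u=|g|\one_{J_2}$. Apply Cauchy--Schwarz in $\xi$ in \eqref{e:F}, and then Plancherel's theorem and H\"older's inequality. The triple contributes at most a constant times
\[
\|\one_X\star\one_X\|_k^{1/2}\|u\star u\|_q^{1/2}\|h\one_{J_3}\|_2\le(v|X|)^{1/2}\|u\|_1^{1-1/(2k)}\|h\one_{J_3}\|_2 .
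\]
We have $\|u\|_1^{1-1/(2k)}\le H(\|u\|_1+\delta)$. Undoing the scaling, we obtain the bound
\begin{equation}\label{e:triple}
H^C\Big(\sqrt v\int_{J_2}|g|\,\Phi_h+\delta^{1/4}|J_2|\Big).
\end{equation}
The bound \eqref{e:regular} has the same form, with $J_2=J$.

\textbf{Step 5: Summation.} The tops inside any $V\in\cD$ have total length at most $2|V|$. The intervals $J_2$ in Step 4 have the same length and parent as the top they come from. Hence the intervals $J_2$ in \eqref{e:triple} that lie in $V$, counted with multiplicity, have total length $O(H^4|V|)$. By the John--Nirenberg inequality, the function $\sum\one_{J_2}$ has negligible integral, relative to $|J_0|$, over the set where it exceeds $H^5$. Since $|g|\Phi_h\le1$, summing \eqref{e:triple} completes the proof.
\end{proof}

\section{The lower bound}

\begin{proof}[Proof of Theorem \ref{t:lower}]
By reflection we may assume $\tau>0$. Choose $\lambda\in\R$ with $\widehat\psi(\lambda)\ne0$. Let $n=\lfloor(\log_2\tau)/13\rfloor$ and $\ell_d=8^{-n-d}$ for $1\le d\le n$. For $\omega\in\Z^n$ put
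\[
x_\omega=\tau\sum_d\omega_d\ell_d,\qquad\xi_\omega=-\frac\lambda2\sum_d\frac{\omega_d}{\ell_d}.
\]
If $\omega\ne0$ and all $|\omega_d|\le4$, then $x_\omega$ is a nonzero multiple of $\tau\ell_n\ge\tau^{7/13}$. Let $\zeta$ be smooth, supported in $[-1,1]$ and equal to one on $[-1/2,1/2]$. For $\mathcal E\subset\{-1,0,1\}^n$ define
\[
f(x)=\sum_{\omega\in\mathcal E}\zeta(x-x_\omega)e(\xi_\omega x).
\]
The summands have disjoint supports, so $\|f\|_{p_1}\|f\|_{p_2}\lesssim(\#\mathcal E)^{1/p}$.

Let $\omega\in\{-1,0,1\}^n$ and $x=x_\omega+x'$ with $|x'|\le1/2$. The summands with indices $\omega'$ and $\omega''$ can be nonzero at $x-y$ and $x+y$ only if $\omega'+\omega''=2\omega$. Thus
\[
f(x-y)f(x+y)=e(2\xi_\omega x)\sum_{\upsilon:\ \omega\pm\upsilon\in\mathcal E}e(2\xi_\upsilon y)\,\zeta(x'-y+x_\upsilon)\,\zeta(x'+y-x_\upsilon).
\]
Here $\upsilon\in\{-1,0,1\}^n$, and the term $\upsilon$ is supported in $|y-x_\upsilon|\le1$. We integrate each term against $2^{-s}\psi(2^{-s}y-\tau)$. There are three cases.

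If $\upsilon=0$, the integral is $O(2^s)$ for $2^s\le4/\tau$, because $\psi$ has mean zero. For larger $s$ it is $O(\tau^{-99}\min\{1,2^{-s}\})$. The sum over $s$ is $O(1/\tau)$.

If $\upsilon\ne0$ and $x_\upsilon\ne\tau2^s$, then $|x_\upsilon-\tau2^s|\ge\tau\ell_n/2$. This distance is also at least $\tau2^s/2$ when $s\ge0$. By the decay of $\psi$, the sum over these $s$ is $O(\tau^{-50})$. There are at most $3^n\le\tau$ values of $\upsilon$.

If $x_\upsilon=\tau2^s$, then $\upsilon$ is a standard basis vector $\mathbf e_d$ and $2^s=\ell_d$. Indeed, the terms after the leading one change $x_\upsilon$ by less than a seventh of it, and they do not cancel. Substituting $y=\ell_d(\tau+w)$, we find that the integral equals
\[
e(-\lambda\tau)\int\psi(w)e(-\lambda w)\zeta(x'-\ell_dw)\zeta(x'+\ell_dw)\,dw=e(-\lambda\tau)\widehat\psi(\lambda)+O(\ell_d).
\]
The main term does not depend on $d$. So, uniformly in $\omega$, $x'$ and $\mathcal E$ as $\tau\to\infty$,
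\[
\Big|\sum_sB_{2^s}(T_\tau\psi,f,f)(x)\Big|=|\widehat\psi(\lambda)|\,N(\omega)+o(1),\qquad N(\omega)=\#\{d:\omega\pm\mathbf e_d\in\mathcal E\}.
\]

First take $\mathcal E=\{-1,0,1\}^n$. Then $N(\omega)$ is the number of zero entries of $\omega$. It is at most $n$ and has mean $n/3$, so it is at least $n/6$ for at least a fifth of all $\omega$. The $L^p$ norm of the sum is therefore $\gtrsim n(\#\mathcal E)^{1/p}$. Next take $\mathcal E=\{-1,1\}^n$. Then $N(\omega)=1$ for each of the $n2^{n-1}$ vectors with exactly one zero entry, and the norm is $\gtrsim n^{1/p}(\#\mathcal E)^{1/p}$. Since $n\approx\log\tau$, the first example proves the theorem for $p\ge1$ and the second for $p<1$.
\end{proof}

\end{document}
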